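\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CI}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\FF}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Fs}{F^{\sharp}}
\newcommand{\pD}{{}^p\!D}
\newcommand{\pH}{{}^p\mathcal H}
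\newcommand{\et}{\text{\rm\'et}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\lfgu}{\mathrm{lfgu}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\SHom}{\underline{\operatorname{Hom}}}
\newcommand{\RSHom}{\underline{\operatorname{RHom}}}
\newcommand{\CohC}{\operatorname{Coh}_\kappa}
\newcommand{\CrysC}{\operatorname{Crys}_\kappa}
\newcommand{\QCrysC}{\operatorname{QCrys}_\kappa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cone}{cone}

\title{Cartier crystals and perverse $p$-torsion sheaves without $F$-finiteness}
\author{Claude}
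\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\addsec{Introduction}

The Riemann--Hilbert correspondence of Kashiwara and Mebkhout describes the perverse sheaves on a smooth complex variety by regular holonomic $D$-modules. For \'etale $\FF_p$-sheaves in characteristic $p$, the Frobenius $F$ takes over the role of the differential operators. Starting from Katz's description of local systems, Emerton and Kisin \cite{EK} showed that constructible complexes on a smooth variety are anti-equivalent to complexes of locally finitely generated unit (lfgu) modules over $\CO_{F,X}=\CO_X[F]$. The lfgu modules themselves correspond to the perverse sheaves of Gabber \cite{Ga}.

On a singular scheme $F^*$ is not exact, and unit modules behave badly. A substitute is given by the Cartier crystals of Blickle and B\"ockle \cite{BB}. These are coherent sheaves $N$ with a map $F_*N\to N$, taken up to nilpotence. For a closed subscheme $X$ of a smooth variety $Y$ over a perfect field, Schedlmeier \cite{Sc} constructed equivalences
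\[
 D^b_{\crys}(\QCrysC(X))\isoto D^b_{\lfgu}(\CO_{F,Y})_X\isoto D^b_c(X_{\et},\FF_p)^{\op}.
\]
They are compatible with immersions and match the standard $t$-structure with the perverse one. For the second arrow see also Ohkawa \cite{Oh}.

The embedding has since been removed. Bhatt and Lurie \cite{BL} defined the middle category intrinsically and proved the second equivalence for all affine $\FF_p$-schemes, working only in the derived category. Baudin \cite{Ba1} proved the correspondence between Cartier crystals and perverse sheaves, in abelian and in derived form, on semi-separated Noetherian $F$-finite schemes. The dualizing complex that he needs exists by a theorem of Bhatt, Blickle, Schwede and Tucker \cite{BBST}. There are versions modulo $p^n$ \cite{Ba2}, for $\infty$-categories \cite{Re}, and in covariant form \cite{BR}. All these results on Cartier crystals require $F$ to be finite. This excludes, for instance, every variety over $\FF_p(t_1,t_2,\dots)$.

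In this paper we remove $F$-finiteness and determine how far the correspondence then extends. The definition has to be adapted, because maps $F_*N\to N$ give the wrong category already over a field (Example~\ref{naive}). If $F$ is finite, such a map is the same as a map $N\to F^\flat N$, where $F^\flat$ is right adjoint to $F_*$. In Section~\ref{sec:def} we show that a dualizing complex determines a unique functor $\Fs$ with the formal properties of $F^\flat$, and we define Cartier modules by maps $N\to\Fs N$. On $F$-finite schemes this is the usual notion. On a variety over an arbitrary field it means a Cartier operator for the relative Frobenius. With this definition Schedlmeier's theorem holds in the following stronger form.

\begin{theoremA}
Let $X$ be a Noetherian $\FF_p$-scheme with a dualizing complex $\omega$. Then $\RSHom(\omega,-)$ induces an equivalence
\[
 G\colon D^b(\QCrysC(X))\isoto D^b_{\un}(\CO_{F,X})
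\]
from the derived category of all Cartier quasi-crystals to the category of quasi-coherent unit complexes of finite Tor-dimension. It restricts to the first of two equivalences
\[
 D^b_{\crys}(\QCrysC(X))\isoto D^b_{\lfgu}(\CO_{F,X})\isoto D^b_c(X_{\et},\FF_p)^{\op}.
\]
These are compatible with pull-back and push-forward for open and closed immersions, and the standard $t$-structure corresponds to the perverse $t$-structure.
\end{theoremA}

The functor $G$ uses no embedding, and the first equivalence needs no coherence condition. It is an analogue of the comparison of left and right crystals in characteristic zero \cite{GR}.

For coherent objects the dualizing complex can be removed as well. Grothendieck duality turns a coherent Cartier module into a Cohen--Macaulay complex with a Frobenius action. The latter notion only needs a dimension function, which is also what is needed to speak of the middle perversity. We take it as the general definition. Following \cite{Ce}, a Noetherian scheme is \emph{CM-excellent} if it is universally catenary, its local rings have Cohen--Macaulay formal fibres, and each integral closed subscheme has a dense open Cohen--Macaulay subscheme. Excellent schemes and schemes with a dualizing complex have this property.

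\begin{theoremB}
Let $X$ be a Noetherian $\FF_p$-scheme with a dimension function.
\begin{enumerate}
\item If $X$ is CM-excellent, the solution functor $\Sol_\kappa$ induces an equivalence
\[
 D^b(\CrysC(X))\isoto D^b_c(X_{\et},\FF_p)^{\op}.
\]
It is compatible with open and closed immersions, and the standard $t$-structure corresponds to the perverse $t$-structure.
\item Conversely, if the solution complexes of coherent Cartier modules generate the triangulated category $D^b_c(X_{\et},\FF_p)$, then $X$ is CM-excellent.
\end{enumerate}
\end{theoremB}

\begin{corollary*}
Let $X$ be a Noetherian $\FF_p$-scheme which is excellent and either local or irreducible, or which is a closed subscheme of a Cohen--Macaulay scheme. Then $\CrysC(X)$ is anti-equivalent to the category of perverse constructible $\FF_p$-sheaves on $X$.
\end{corollary*}

Some hypothesis is unavoidable, however crystals are defined. In Example~\ref{hochster} the perverse $t$-structure does not even restrict to constructible complexes.

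Several ingredients are not new. The second arrow in Theorem~A is the theorem of Bhatt and Lurie. We also use their covariant correspondence, which for Noetherian schemes goes back to B\"ockle and Pink \cite{BP}. Gabber \cite{Ga} already studied when perverse truncations preserve coherent complexes and constructible $\FF_p$-complexes. Passing from Cartier modules to Frobenius complexes by duality is Baudin's method, and the comparison of the coherent and \'etale perverse $t$-structures appears in \cite{Ba1,BBLSZ}. We treat only $\FF_p$-coefficients and bounded complexes.

Section~\ref{sec:review} collects this background and Section~\ref{sec:def} defines the categories. The equivalence $G$ is constructed in Section~\ref{sec:G}. In Section~\ref{sec:RH} we prove Theorem~B(a) and complete the proof of Theorem~A. The converse is the subject of Section~\ref{sec:range}.

\section*{Notation and conventions}

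All schemes are Noetherian $\FF_p$-schemes. They need not be separated or of finite dimension. We write $\CO_F=\CO_{F,X}$ for the sheaf of rings $\CO_X[F]$ with $Fr=r^pF$. A \emph{Frobenius module} is a left $\CO_F$-module, that is, an $\CO_X$-module $M$ with a map $\varphi\colon M\to F_*M$. The subscripts $\qc$ and $\coh$ on a derived category refer to the $\CO_X$-modules underlying the cohomology. Morphisms in $D(\CO_X)$ and $D(\CO_F)$ are denoted by $\Hom_{\CO}$ and $\Hom_{\CO_F}$. We abbreviate $D^b_c(X_{\et},\FF_p)$ to $D^b_c(X)$. The subsheaf of $N$ killed by an ideal $\fa$ is $N[\fa]$.

A \emph{dimension function} is a map $\delta\colon X\to\mathbb Z$ with $\delta(y)=\delta(x)+1$ whenever $x$ is an immediate specialization of $y$. It is bounded above, and it restricts to subschemes and to the spectra of local rings. On varieties and on catenary local schemes one can take $\delta(x)=\dim\overline{\{x\}}$. On Cohen--Macaulay schemes and on catenary irreducible schemes one can take $\delta(x)=-\dim\CO_{X,x}$.

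\section{Review of Frobenius modules and perverse sheaves}\label{sec:review}

The results of this section are essentially known. We give proofs where the available references have stronger hypotheses than ours.

\subsection{Complexes of Frobenius modules}

The first lemma is the part of the lax equalizer description of $D(\CO_F)$ that we need; compare \cite{MW}.

\begin{lemma}\label{pairs}
\begin{enumerate}
\item For $M,M'\in D(\CO_F)$ there is a long exact sequence
\[
 \cdots\to\Hom_{\CO_F}(M,M'[n])\to\Hom_{\CO}(M,M'[n])\xrightarrow{\ \partial\ }\Hom_{\CO}(M,F_*M'[n])\to\cdots
\]
with $\partial(h)=\varphi\circ h-F_*h\circ\varphi$.
\item Every pair $(M,\varphi\colon M\to F_*M)$ in $D(\CO_X)$ comes from an object of $D(\CO_F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s\colon Q\to P$ be a quasi-isomorphism of K-flat complexes of $\CO_X$-modules, and let $t\colon Q\to F_*P$ be a chain map. Consider the $\CO_F$-linear map
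\[
 b\colon\CO_F\otimes F^*Q\to\CO_F\otimes P,\qquad 1\otimes(1\otimes m)\mapsto F\otimes s(m)-1\otimes t(m).
\]
Over $\CO_X$ its source and target are $\bigoplus_{n\ge1}F^{n*}Q$ and $\bigoplus_{n\ge0}F^{n*}P$. The cokernel of the inclusion $P\to\cone(b)$ has an exhaustive increasing filtration with acyclic quotients $\cone(F^{n*}s)$. So the inclusion is a quasi-isomorphism. It identifies the Frobenius of $\cone(b)$ with $ts^{-1}$. Every $\varphi$ is given by such a roof, which proves (b).

For (a), let $P=Q$ be a K-flat resolution of $M$ over $\CO_F$. It is K-flat over $\CO_X$ because $\CO_F$ is a free left $\CO_X$-module. Take $s=\mathrm{id}$ and $t=\varphi$. Multiplication gives an $\CO_F$-linear quasi-isomorphism $\cone(b)\to P$. Apply $\Hom_{\CO_F}(-,M')$ to the resulting triangle and use adjunction.
\end{proof}

The \emph{perfection} of a Frobenius module is $\Pi M=\varinjlim(M\to F_*M\to F^2_*M\to\cdots)$. The functor $\Pi$ is exact. We write $\iota\colon M\to\Pi M$ for the natural map.

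\begin{lemma}\label{lifting}
Let $M,M'\in D^b_{\coh}(\CO_F)$.
\begin{enumerate}
\item We have $\Pi M=0$ if and only if $\varphi^e\colon M\to F^e_*M$ vanishes in $D(\CO_X)$ for some $e$. In this case we call $M$ \emph{nilpotent}.
\item For every $h\colon M\to\Pi M'$ in $D(\CO_F)$ there are morphisms $s\colon L\to M$ and $g\colon L\to M'$ in $D^b_{\coh}(\CO_F)$ such that $\Pi s$ is an isomorphism and $hs=\iota g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\Hom_{\CO}(M,-)$ commutes with filtered colimits of uniformly bounded below complexes. This gives (a). Together with Lemma~\ref{pairs}(a) it shows that $h$ comes from a morphism $M\to F^e_*M'$ in $D(\CO_F)$. The left adjoint of $F^e_*$ on Frobenius modules is $F^{e*}$, with $\varphi(r\otimes m)=r^p\otimes\varphi(m)$. So we obtain $g\colon LF^{e*}M\to M'$. Let $s\colon LF^{e*}M\to M$ be adjoint to $\varphi^e$. Then $hs=\iota g$, since both sides are adjoint to $\varphi^eh$.

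For a single Frobenius module $P$, the map $s\colon F^{e*}P\to P$ satisfies $\varphi^e(z)=1\otimes s(z)$ and $\varphi^e(m)=s(1\otimes m)$. Hence $\varphi^e$ kills its kernel and cokernel. Applying this to a flat resolution of $M$ shows that $\Pi s$ is an isomorphism. Finally, $LF^{e*}M$ lies in $D^-_{\coh}(\CO_F)$, and we take $L=\tau_{\ge-a}LF^{e*}M$ with $a\gg0$.
\end{proof}

\subsection{The correspondences of Bhatt and Lurie}

A Frobenius module is \emph{holonomic} if it is locally the perfection of a coherent one. A complex $M\in D_{\qc}(\CO_F)$ is \emph{unit} if the adjoint $LF^*M\to M$ of $\varphi$ is an isomorphism. Let $D^b_{\un}(\CO_F)$ be the category of unit complexes of finite Tor-dimension over $\CO_X$. Its subcategory $D^b_{\lfgu}(\CO_F)$ consists of the objects which, on every affine open $\Spec R$, come from a perfect complex of $R[F]$-modules. This can be tested on an affine cover, because compactness in $D(R[F])$ is local by a \v Cech argument. For smooth $X$ it is the category of \cite{EK}. Put
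\[
 \Phi(M)=\cone\bigl(M_{\et}\xrightarrow{1-\varphi}M_{\et}\bigr)[-1],\qquad
 \Sol(M)=\RSHom_{\CO_{F,X_{\et}}}(M_{\et},\CO_{X_{\et}}).
\]
Since $\varphi$ acts as the identity on the cohomology of $\Phi(M)$, the map $\Phi(\iota)$ is an isomorphism.

\begin{theorem}[Bhatt--Lurie]\label{BL}
\begin{enumerate}
\item Holonomic modules are closed under kernels, cokernels and extensions. The functor $\Phi\colon D^b_{\hol}(\CO_F)\to D^b_c(X)$ is an equivalence, and it is exact for the standard $t$-structures.
\item The functor $\Sol\colon D^b_{\lfgu}(\CO_F)\to D^b_c(X)^{\op}$ is an equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
For $X=\Spec R$ we have $D^b_{\qc}(\CO_F)=D^b(R[F])$, and the statements are proved in \cite[\S\S4, 10--12]{BL}. Both functors commute with restriction to open subsets and take Mayer--Vietoris triangles to Mayer--Vietoris triangles. So if they are fully faithful on $U$, $V$ and $U\cap V$, they are so on $U\cup V$ by the five lemma. Essential surjectivity passes to $U\cup V$ as well, because complexes on $U$ and $V$ can be glued along an isomorphism on $U\cap V$. Now use induction on the size of an affine cover, first for separated $X$ and then in general.
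\end{proof}

\begin{example}\label{gen}
Let $P$ be a bounded complex of Frobenius modules which are locally free of finite rank over $\CO_X$. Then $1-\varphi$ is a surjective \'etale endomorphism of each of the associated vector groups. So $\Phi(P)$ is represented by a complex of \'etale group schemes, and it commutes with arbitrary pull-back.

Let $\beta\colon P^\vee\to F^*P^\vee$ be the transpose of $F^*P\to P$, and put $\Gen(P^\vee)=\varinjlim F^{e*}P^\vee$. This is a complex of flat unit modules. The telescope of the colimit is an exact sequence
\[
 0\to\CO_F\otimes P^\vee\xrightarrow{1-\beta}\CO_F\otimes P^\vee\to\Gen(P^\vee)\to0.
\]
Hence $\Gen(P^\vee)$ lies in $D^b_{\lfgu}(\CO_F)$, and $\Sol\Gen(P^\vee)\cong\Phi(P)$.
\end{example}

\begin{lemma}\label{models}
Every $K\in D^b_c(X)$ is isomorphic to $\Phi(P)$ for a bounded complex $P$ of coherent Frobenius modules. If $X$ is affine, the terms of $P$ can be chosen locally free.
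\end{lemma}
\begin{proof}
As $X$ is Noetherian, $K$ is represented by a bounded complex of constructible sheaves. By Theorem~\ref{BL}(a) it corresponds to a bounded complex $H$ of holonomic modules. Every coherent subsheaf of $H^i$ generates a coherent Frobenius submodule, and a sufficiently large such submodule has perfection $H^i$; both facts can be checked locally. Choose such submodules $P^i$ successively with $dP^{i-1}\subseteq P^i$.

If $X$ is affine, $K$ descends to an affine scheme of finite type over $\FF_p$, and so it is pulled back from an affine space. By Example~\ref{gen} we may assume that $X$ is this affine space. A Frobenius structure lifts along any surjection from a finite free module. Since $X$ is regular, $P$ therefore has a bounded resolution by Frobenius modules which are locally free of finite rank.
\end{proof}

By Theorem~\ref{BL}(b), every object of $D^b_{\lfgu}(\CO_F)$ is thus of the form $\Gen(P^\vee)$ on each affine open. It follows that for every morphism $f$ the natural map
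\begin{equation}\label{basechange}
 f^*\circ\Sol\to\Sol\circ Lf^*
\end{equation}
is an isomorphism on $D^b_{\lfgu}$.

\subsection{Perverse \texorpdfstring{$t$}{t}-structures}

Fix a dimension function $\delta$. For a complex $M$ of sheaves on $X$, let $H^i_x(M)$ be its cohomology on $\Spec\CO_{X,x}$ with support in the closed point. Put $\depth_xM=\inf\{i: H^i_x(M)\ne0\}$. For \'etale sheaves we use strict henselizations and geometric stalks instead. Gabber \cite{Ga} proved that
\begin{align*}
 \pD^{\le0}&=\{M : \CH^i(M)_x=0\text{ for all $x$ and all }i>-\delta(x)\},\\
 \pD^{\ge0}&=\{M : H^i_x(M)=0\text{ for all $x$ and all }i<-\delta(x)\}
\end{align*}
define $t$-structures on $D^+(\CO_X)$ and on $D^+(X_{\et},\FF_p)$. Restriction to open subsets and to local schemes is $t$-exact, and so is push-forward along closed immersions. We write $\Perv_c(X)$ for the objects of $D^b_c(X)$ in the heart. The objects of $D^b_{\coh}(\CO_X)$ in the heart are called \emph{Cohen--Macaulay complexes}.

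The same conditions define a $t$-structure on $D^+(\CO_F)$. Indeed, $F_*$ is $t$-exact, so orthogonality follows from Lemma~\ref{pairs}(a). Moreover $\varphi$ induces a Frobenius on ${}^p\tau_{\le0}M$, and ${}^p\tau_{\le0}M\to M$ lifts to $D(\CO_F)$ by the two parts of that lemma. The functor $\Pi$ is $t$-exact, because stalks and local cohomology commute with filtered colimits.

We need two computations of depth. The first one is generic.

\begin{lemma}\label{depth}
Let $M\in D^b_{\coh}(\CO_X)$, and let $Z\subseteq X$ be an integral closed subscheme with generic point $x$. For all $y$ in a dense open subset of $Z$ we have
\[
 \depth_yM=\depth_xM+\depth\CO_{Z,y}.
\]
\end{lemma}
\begin{proof}
We may assume that $X$ is affine. Let $Q$ be the cohomological Koszul complex of $M$ on generators of the ideal $\fa$ of $Z$. For $y\in Z$, the lowest non-zero $H^i_y(Q)$ is the submodule killed by $\fa$ in the lowest non-zero $H^i_y(M)$. Thus $\depth_yQ=\depth_yM$. The finitely many non-zero sheaves $\CH^i(Q)$ are coherent $\CO_Z$-modules. After shrinking $X$ they are free. The hypercohomology spectral sequence then gives $\depth_yQ=n+\depth\CO_{Z,y}$, where $n=\inf\{i:\CH^i(Q)\neq0\}$. Taking $y=x$ shows that $n=\depth_xM$.
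\end{proof}

The second computation is local. Let $\hat R$ be the completion of $\CO_{X,x}$, let $\fq\in\Spec\hat R$ lie over $y\in X$, and let $B$ be the local ring of the formal fibre at $\fq$. For $M\in D^b_{\coh}(\CO_X)$ let $W^i$ be the Matlis dual of $H^i_x(M)$, a finite $\hat R$-module. Local duality over $\hat R$ and over $\hat R_\fq$, and the additivity of depth under flat local maps \cite{Iy}, give
\begin{equation}\label{localduality}
 \inf\{i: W^i_\fq\ne0\}=\depth_yM+\depth B+\dim\hat R/\fq.
\end{equation}
Furthermore,
\begin{equation}\label{ratliff}
 \depth B+\dim\hat R/\fq\ \le\ \dim B+\dim\hat R/\fq\ \le\ \delta(y)-\delta(x).
\end{equation}
By Ratliff's theorem \cite[Theorem 31.7]{Ma}, both inequalities are equalities for all $x$ and $\fq$ if and only if $X$ has Cohen--Macaulay formal fibres and is universally catenary.

In finite dimension, the next result is contained in \cite{Ta,CLMP}; see also \cite{AB,Ga}.

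\begin{proposition}\label{coherent}
If $X$ is CM-excellent, the perverse $t$-structure restricts to bounded $t$-structures on $D^b_{\coh}(\CO_X)$ and on $D^b_{\coh}(\CO_F)$.
\end{proposition}
\begin{proof}
It suffices to treat $M\in D^b_{\coh}(\CO_X)$. By Lemma~\ref{depth}, the function $x\mapsto\depth_xM+\delta(x)$ is constant on a dense open subset of each irreducible closed subset. So it takes finitely many values, on constructible sets. As $\delta$ is bounded above, this proves boundedness. It also shows that membership in $\pD^{\ge1}$ spreads from $\Spec\CO_{X,x}$ to a neighbourhood of $x$. The same holds for $\pD^{\le0}$, which is a condition on the generic points of the supports of the $\CH^i(M)$. Objects and morphisms of $D^b_{\coh}$ spread out too. Hence the truncations of $M$ lie in $D^b_{\coh}$ as soon as they do so on every $\Spec\CO_{X,x}$.

So let $X$ be local with closed point $x$. By induction on the dimension and the preceding paragraph, the assertion holds on $U=X\setminus\{x\}$. Extend ${}^p\tau_{\le0}(M|_U)\to M|_U$ to a morphism $M'\to M$ in $D^b_{\coh}(\CO_X)$; see \cite[\S2]{AB}. After replacing $M'$ by $\tau_{\le-\delta(x)}M'$ we have $M'\in\pD^{\le0}$. By the octahedral axiom we may replace $M$ by the cone. Then $M|_U\in\pD^{\ge1}$.

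Now \eqref{localduality} and \eqref{ratliff} show that $W^i_\fq=0$ if $\fq$ is not maximal and $i\le-\delta(x)$. Therefore $T=\tau_{\le-\delta(x)}R\Gamma_xM$ has cohomology of finite length. It lies in $\pD^{\le0}$, and the cone of $T\to M$ lies in $\pD^{\ge1}$.
\end{proof}

Both of our derived equivalences will follow from the next criterion; compare \cite{CHZ}.

\begin{lemma}\label{criterion}
Let $\mathcal D$ be a triangulated category with a bounded $t$-structure with heart $\mathcal A$. Let $T\colon D^b(\mathcal A)\to\mathcal D$ be a triangulated functor which is the identity on $\mathcal A$. Suppose that every $C\in\mathcal D$ fits into a triangle $A\to C\to B$ with $A\in\mathcal D^{\ge1}$ and $B\in\mathcal D^{\le0}$. Then $T$ is an equivalence.
\end{lemma}
\begin{proof}
By \cite[Lemma 1.4]{Be}, it suffices to show that each $\xi\colon K[-n]\to L$ with $K,L\in\mathcal A$ and $n\ge1$ is killed by a monomorphism $L\to L'$ in $\mathcal A$. Let $C$ be the cone of $\xi$, and choose $A\to C\to B$. The composition $L\to C\to B\to H^0(B)$ kills $\xi$. It is a monomorphism because $H^0(K[-n])=0$ and $H^0(A)=0$.
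\end{proof}

\section{Cartier crystals on schemes which are not \texorpdfstring{$F$}{F}-finite}\label{sec:def}

We first explain why the usual definition cannot be kept.

\begin{example}\label{naive}
Let $k$ be separably closed with $[k:k^p]$ infinite. Then $\Perv_c(\Spec k)$ has one simple object. Every non-zero $\psi\in\Hom_k(F_*k,k)$ makes $k$ a simple Cartier crystal in the sense of \cite{BB}. The crystal defined by $\psi'$ is isomorphic to it only if $\psi'=\psi(a\,\cdot)$ for some $a\in k$. These $\psi'$ form a subspace of dimension $[k:k^p]$, and the dual of an infinite-dimensional space has strictly larger dimension. So there is more than one simple crystal.
\end{example}

\subsection{A substitute for \texorpdfstring{$F^\flat$}{the twisted inverse image}}

In this subsection and the next, $X$ has a dualizing complex $\omega$. We represent it by its residual complex $\CK$. This is a bounded complex with $\CK^n\cong\bigoplus_{\delta(x)=-n}E_x$, where $\delta$ is a dimension function and $E_x$ is the sheaf given by the injective hull of $k(x)$. We write $N^*=\SHom(N,\CK)$.

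The injective quasi-coherent sheaves are the direct sums of the $E_x$. They are injective as $\CO_X$-modules and stable under restriction and filtered colimits \cite[II.7]{Ha}. For a bounded complex $J$ of such sheaves,
\[
 G_0(J)=\SHom(\CK,J)
\]
is a bounded complex of flat $\CO_X$-modules which represents $\RSHom(\omega,J)$. \emph{Foxby equivalence} states that $G_0$ is an equivalence from the homotopy category of such $J$ to the complexes of finite Tor-dimension in $D^b_{\qc}(\CO_X)$, with quasi-inverse $\omega\otimes^L-$. For rings see \cite[\S4]{CFH}. The general case follows because the two functors are adjoint and all conditions are local.

\begin{definition}
A \emph{Frobenius functor} for $\CK$ consists of functors $\Fs\colon\QCoh(U)\to\QCoh(U)$ for the open subsets $U\subseteq X$, compatible with restriction, and of an isomorphism of complexes $\kappa_X\colon\CK\to\Fs\CK$. We require that $\Fs$ is left exact, commutes with filtered colimits, and satisfies $\Fs(rh)=r^p\Fs(h)$ for functions $r$ and morphisms $h$.
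\end{definition}

\begin{lemma}\label{formal}
Let $\Fs$ be a Frobenius functor and let $N$ be quasi-coherent.
\begin{enumerate}
\item For flat quasi-coherent $Q$ there is a natural isomorphism $F^*Q\otimes\Fs N\to\Fs(Q\otimes N)$. In particular, on affine opens $\Fs$ commutes with localization.
\item For every ideal $\fa$ we have $\Fs(N[\fa])=(\Fs N)[\fa^{[p]}]$.
\item We have $\Fs E_x\cong E_x$. In particular $\Fs$ preserves injectives.
\end{enumerate}
\end{lemma}
\begin{proof}
A local section $m$ of $Q$ defines a map $N\to Q\otimes N$. Its image under $\Fs$ is $p$-linear in $m$, which gives the map in (a). It is an isomorphism for finite free $Q$, hence in general by Lazard's theorem. For (b), write $N[\fa]$ locally as the kernel of a map $N\to N^{\oplus r}$. For (c), note that $\Fs E_x$ is a direct summand of $\CK^{-\delta(x)}$. By (a) it has the same stalk at $x$, and zero stalk at the other points $y$ with $\delta(y)=\delta(x)$.
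\end{proof}

\begin{proposition}\label{sharp}
A Frobenius functor exists, and $\Fs$ is unique up to isomorphism. It preserves coherence. For coherent $N$ and $N'$ the map
\begin{equation}\label{adj}
 \Hom(N,\Fs N')\to\Hom_{\CO}(N'^*,F_*N^*),\qquad\kappa\mapsto\bigl(h\mapsto\kappa_X^{-1}\circ\Fs(h)\circ\kappa\bigr),
\end{equation}
is bijective. The same holds for the iterates $F^{\sharp e}$ and $F^e$.
\end{proposition}
\begin{proof}
For an injective quasi-coherent sheaf $J$ put $\Theta(J)=\CK\otimes F^*G_0(J)$. It represents $\omega\otimes^LLF^*\RSHom(\omega,J)$. Its cohomology commutes with filtered colimits in $J$, because $\omega$ has coherent cohomology. On an affine open containing $x$, let $\Gamma$ be the extended \v Cech complex of $\CO_{X,x}$ on generators of $\fm_x$. Then $\omega\otimes^L\Gamma\cong E_x[\delta(x)]$, so $G_0(E_x)\cong\Gamma[-\delta(x)]$ by Foxby equivalence. Since $F^*\Gamma\cong\Gamma$, we obtain $\Theta(E_x)\cong E_x$. Thus $\Theta(J)$ has cohomology only in degree $0$, and we set $\Fs J=\CH^0\Theta(J)$.

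For arbitrary $N$ choose an injective resolution $J$, and set $\Fs N=\ker(\Fs J^0\to\Fs J^1)$. This functor is left exact, $p$-linear and compatible with restriction. Using functorial injective resolutions, we see that it commutes with filtered colimits. Truncating each $\Theta(\CK^n)$ at degree $0$ shows that $\Fs\CK$ is quasi-isomorphic to $\Theta(\CK)$, hence to $\CK$. So there is a quasi-isomorphism $\kappa_X\colon\CK\to\Fs\CK$. Both complexes have $\bigoplus_{\delta(x)=-n}E_x$ in degree $n$, and the component of $\kappa_X$ at $x$ is the map induced on $H^n_x$. Hence $\kappa_X$ is an isomorphism. This proves existence.

Now let $\Fs$ be any Frobenius functor. For a bounded below complex $C$ of quasi-coherent sheaves, the map $C^*\to F_*(\Fs C)^*$ given by $h\mapsto\kappa_X^{-1}\Fs(h)$ is adjoint to a natural morphism
\[
 a_C\colon\Fs C\to(LF^*C^*)^*
\]
in $D(\CO_X)$. We claim that $a_{N'}$ is an isomorphism on $\CH^i$ for $i\le0$. This is local, so we may choose a bounded above resolution $P\to N'^*$ by finite free modules. Then $N'\to J=P^*$ is a quasi-isomorphism to a bounded below complex of injectives. By left exactness, $\Fs N'\to\Fs J$ is an isomorphism on $\CH^i$ for $i\le0$. Under the quasi-isomorphism $P\to J^*$, the map $a_J$ becomes the isomorphism $\Fs(P^\vee\otimes\CK)\cong F^*P^\vee\otimes\CK$ given by Lemma~\ref{formal}(a) and $\kappa_X$. The claim follows.

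Consequently $\Fs N'\cong\CH^0((LF^*N'^*)^*)$. This sheaf is coherent, and the formula determines $\Fs$ by passage to filtered colimits. The claim also gives
\[
 \Hom(N,\Fs N')=\Hom_{\CO}(N,(LF^*N'^*)^*)=\Hom_{\CO}(N'^*,F_*N^*),
\]
which is \eqref{adj}. The argument applies verbatim to $F^{\sharp e}$ and $F^e$.
\end{proof}

\begin{example}
Uniqueness identifies $\Fs$ in the familiar cases.
\begin{enumerate}
\item If $X$ is $F$-finite, we take $\omega$ with $\omega\cong F^!\omega$, as provided by \cite{BBST}. Then $\Fs=F^\flat$, and the categories defined below are those of \cite{BB,Sc}.
\item If $X$ is regular of finite dimension and $\omega=\CO_X$, then $\Fs=F^*$. We recover $\gamma$-sheaves, that is, the generating morphisms of \cite{Ly}.
\item Let $X$ be a variety over any field $k$ of characteristic $p$, with its usual dualizing complex. Write $F=\pi\circ F_{X/k}$, where $F_{X/k}$ is the relative Frobenius. It is finite, and $\Fs=F_{X/k}^\flat\pi^*$. A map $N\to\Fs N$ is thus a map $F_{X/k*}N\to\pi^*N$.
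\end{enumerate}
\end{example}

\subsection{Cartier modules and quasi-crystals}

\begin{definition}
A \emph{Cartier module} is a quasi-coherent sheaf $N$ with a map $\kappa\colon N\to\Fs N$. Let $\kappa^e\colon N\to F^{\sharp e}N$ be its iterates. We call $N$ \emph{nilpotent} if some $\kappa^e$ vanishes, \emph{locally nilpotent} if $N=\bigcup_e\ker\kappa^e$, and \emph{unit} if $\kappa$ is an isomorphism. The category $\QCrysC(X)$ is the quotient of the category of Cartier modules by the locally nilpotent ones. The category $\CrysC(X)$ is the quotient of the category $\CohC(X)$ of coherent Cartier modules by the nilpotent ones.
\end{definition}

These quotients make sense for the following reason. Since $\Fs$ is left exact, Cartier modules form an abelian category, with kernels and cokernels computed on sheaves. The functor
\[
 uN=\varinjlim(N\to\Fs N\to F^{\sharp2}N\to\cdots)
\]
is left exact, and it is left adjoint to the inclusion of the unit modules. It kills exactly the locally nilpotent modules. By the theory of Gabriel localization, the unit modules therefore form an abelian category, and $u$ is an exact functor to it which identifies it with $\QCrysC(X)$. \emph{From now on we regard quasi-crystals as unit Cartier modules.} Kernels are computed on sheaves, and a cokernel is obtained by applying $u$ to the cokernel of sheaves.

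\begin{lemma}\label{local}
The functor $u$ embeds $\CrysC(X)$ as a full subcategory of $\QCrysC(X)$. A quasi-crystal which is locally a crystal is a crystal.
\end{lemma}
\begin{proof}
The induced functor is exact and kills no non-zero object, so it is faithful. For coherent $N$ and $N'$, a morphism $N\to uN'$ factors through some $F^{\sharp e}N'$. As $N'\to F^{\sharp e}N'$ is an isomorphism of crystals, the functor is full.

Let $Q$ be a quasi-crystal. For a subsheaf $N\subseteq Q$ we view $\Fs N$ as a subsheaf of $Q$ by $\kappa^{-1}$. Suppose that $Q$ is a crystal on each member $U_\alpha$ of a finite open cover. Then $Q|_{U_\alpha}$ is the increasing union of the $F^{\sharp e}N_\alpha$ for a coherent Cartier submodule $N_\alpha$. Choose a coherent subsheaf $N_0\subseteq Q$ with $N_\alpha\subseteq N_0|_{U_\alpha}$ for all $\alpha$. Then $N_0\subseteq F^{\sharp e}N_0$ for some $e\ge1$. The coherent sheaf $N=\sum_{0\le i<e}F^{\sharp i}N_0$ satisfies $N\subseteq\Fs N$ and $uN=Q$.
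\end{proof}

We write $D^b_{\crys}(\QCrysC(X))$ for the category of bounded complexes whose cohomology objects are crystals.

\subsection{Removing the dualizing complex}

For any scheme $X$ with a dimension function, let $\CC(X)$ be the category of objects of $D^b_{\coh}(\CO_F)$ in the perverse heart. By Lemma~\ref{pairs}, it is equivalent to the category of Cohen--Macaulay complexes $M$ with a morphism $M\to F_*M$ in $D(\CO_X)$.

If $X$ has a dualizing complex and $N$ is a Cartier module, or a bounded complex of them, then $N^*$ is a complex of Frobenius modules with $\varphi(h)=\kappa_X^{-1}\Fs(h)\kappa$. For $F$-finite $X$ the following is found in \cite{Ba1,Re}.

\begin{proposition}\label{dictionary}
Suppose that $X$ has a dualizing complex with dimension function $\delta$. Then $N\mapsto N^*$ is an anti-equivalence $\CohC(X)\to\CC(X)$, and $N$ is nilpotent if and only if $N^*$ is. For a bounded complex $C$ of Cartier modules with coherent cohomology we have $\CH^i(C)^*\cong\pH^{-i}(C^*)$ in $\CC(X)$.
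\end{proposition}
\begin{proof}
For $M\in D^b_{\coh}(\CO_X)$, local duality identifies $H^i_x(M)$ with the Matlis dual of the stalk $\CH^{-i-\delta(x)}(M^*)_x$. So duality exchanges $D^{\le0}$ and $\pD^{\ge0}$. By Proposition~\ref{coherent} and orthogonality it also exchanges $D^{\ge0}$ and $\pD^{\le0}$. This gives the last assertion, and an anti-equivalence between coherent sheaves and Cohen--Macaulay complexes. The natural bijection \eqref{adj} matches the structure maps and the morphisms which respect them. Its version for $F^e$ sends $\kappa^e$ to $\varphi^e$.
\end{proof}

\begin{definition}
For any scheme $X$ with a dimension function we put $\CohC(X)=\CC(X)^{\op}$. The restriction of $\Phi$ to $\CC(X)$ is the \emph{solution functor}
\[
 \Sol_\kappa\colon\CohC(X)\to D^b_c(X)^{\op}.
\]
If $X$ is CM-excellent, $\CohC(X)$ is abelian by Proposition~\ref{coherent}. The nilpotent objects form a Serre subcategory because $\Pi$ is $t$-exact, and $\CrysC(X)$ denotes the quotient.
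\end{definition}

By Proposition~\ref{dictionary} this agrees with the previous definition if $X$ has a dualizing complex, and then $\Sol_\kappa(N)=\Phi(N^*)$.

\section{From Cartier quasi-crystals to unit complexes}\label{sec:G}

In this section $X$ has a dualizing complex. On a smooth variety one passes from Cartier modules to unit modules by tensoring with the inverse of the canonical sheaf. We replace this operation by $G_0$, applied to suitable resolutions.

\subsection{Resolutions of quasi-crystals}

Let $\CI(X)$ be the class of unit Cartier modules whose underlying sheaf is injective. The next lemma adapts Lyubeznik's bound for the injective dimension of $F$-modules \cite{Ly}.

\begin{lemma}\label{resolution}
\begin{enumerate}
\item Every quasi-crystal has a finite right resolution in $\QCrysC(X)$ by objects of $\CI(X)$.
\item A bounded complex in $\CI(X)$ which is exact in $\QCrysC(X)$ is contractible as a complex of sheaves.
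\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $N\ne0$ be unit, and let $n$ be the largest value of $\delta$ at a point with non-zero stalk. Let $J$ be the injective hull of the sheaf $N$. Then $J_x$ is the injective hull of $N_x$ for all $x$. We claim that $J_x=N_x$ if $\delta(x)\ge n$.

For such $x$ the modules $N_x$ and $J_x$ are $\fm$-power torsion, where $\fm=\fm_x$. The socle $N_x[\fm]$ is a direct sum of copies of $E_x[\fm]$. Since $N$ is unit, Lemma~\ref{formal} gives
\[
 N_x[\fm^{[q]}]\cong F^{\sharp e}(N_x[\fm])\cong\bigoplus F^{\sharp e}(E_x[\fm])\cong\bigoplus E_x[\fm^{[q]}]
\]
for $q=p^e$. So $N_x[\fm^{[q]}]$ is an injective $\CO_{X,x}/\fm^{[q]}$-module. It therefore equals its essential extension $J_x[\fm^{[q]}]$. Taking the union over $q$ proves the claim.

As $\Fs J$ is injective, $\kappa$ extends to a map $J\to\Fs J$. We obtain an exact sequence $0\to N\to uJ\to u(J/N)\to0$ of quasi-crystals with $uJ\in\CI(X)$. The last term has zero stalks wherever $\delta\ge n$. Since $\delta$ is bounded, the procedure ends after finitely many steps.

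(b) Let $I^a$ be the first term. The map $I^a\to I^{a+1}$ is injective on sheaves, so it splits as a map of sheaves. Its cokernel is therefore injective and unit. Thus it lies in $\CI(X)$ and is also the cokernel in $\QCrysC(X)$. Continue by induction on the length.
\end{proof}

By (a), $D^b(\QCrysC(X))$ is the quotient of the bounded homotopy category of $\CI(X)$ by the exact complexes. By (b), the following defines a triangulated functor.

\begin{definition}
The functor $G\colon D^b(\QCrysC(X))\to D(\CO_F)$ sends a bounded complex $I$ in $\CI(X)$ to $G_0(I)=\SHom(\CK,I)$, with the Frobenius
\[
 \varphi(h)=\kappa_I^{-1}\circ\Fs(h)\circ\kappa_X.
\]
\end{definition}

\begin{lemma}\label{gamma}
For every bounded complex $J$ of injective quasi-coherent sheaves, the natural map
\[
 \gamma_J\colon F^*G_0(J)\to G_0(\Fs J),\qquad 1\otimes h\mapsto\Fs(h)\circ\kappa_X,
\]
is a quasi-isomorphism. In particular, $G$ takes values in $D^b_{\un}(\CO_F)$.
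\end{lemma}
\begin{proof}
We may assume that $X$ is affine. By Foxby equivalence, $J$ is then homotopy equivalent to $Q\otimes\CK$ for a bounded complex $Q$ of flat quasi-coherent sheaves. So let $J=Q\otimes\CK$. The map $Q\to G_0(J)$ is a quasi-isomorphism of bounded flat complexes, and it remains one after applying $F^*$. By Lemma~\ref{formal}(a), the composition with $\gamma_J$ is the natural quasi-isomorphism $F^*Q\to G_0(F^*Q\otimes\CK)$. This proves the first assertion. The second follows because the adjoint of the Frobenius of $G(I)$ is $G_0(\kappa_I^{-1})\circ\gamma_I$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{big}
The functor $G\colon D^b(\QCrysC(X))\to D^b_{\un}(\CO_F)$ is an equivalence.
\end{theorem}
\begin{proof}
We first show that $G$ is essentially surjective. Let $M\in D^b_{\un}(\CO_F)$. Choose a bounded complex $J$ of injectives with $M\cong G_0(J)$ in $D(\CO_X)$. By Foxby equivalence and Lemma~\ref{gamma}, the inverse of $LF^*M\to M$ equals $\gamma_J^{-1}\circ G_0(\kappa)$ for a homotopy equivalence $\kappa\colon J\to\Fs J$. This makes $J$ a complex of Cartier modules. All $F^{\sharp e}\kappa$ are homotopy equivalences, so $J\to uJ$ is a quasi-isomorphism of complexes of sheaves. It induces an isomorphism $M\cong G(uJ)$ in $D(\CO_X)$, which commutes with Frobenius by naturality of $\gamma$. By Lemma~\ref{pairs}(a) it lifts to an isomorphism in $D(\CO_F)$.

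Next we show that, for quasi-crystals $N$ and $N'$,
\begin{equation}\label{heart}
 \Hom_{\CO_F}(GN,GN'[n])=\begin{cases}0&\text{if }n<0,\\ \Hom_{\QCrysC(X)}(N,N')&\text{if }n=0.\end{cases}
\end{equation}
By Lemma~\ref{resolution}(a) and the long exact sequences in $N'$, we may assume $N'\in\CI(X)$. Let $I$ be a finite resolution of $N$ by objects of $\CI(X)$. It need not be exact as a complex of sheaves. However, $\CH^0(I)=N$, and $\CH^i(I)$ is a locally nilpotent Cartier module for $i>0$. Foxby equivalence and the injectivity of $N'$ give
\[
 \Hom_{\CO}(GN,GN'[n])=\Hom_{\CO}(\CH^{-n}(I),N').
\]
By Lemma~\ref{gamma}, the map $\partial$ of Lemma~\ref{pairs}(a) is isomorphic to the endomorphism $1-\theta$ of this group, where $\theta(h)=\kappa_{N'}^{-1}\Fs(h)\kappa$. The map $\theta^e(h)$ kills $\ker\kappa^e$. So for $n<0$ the sum $\sum_{e\ge0}\theta^e$ is defined, and it is inverse to $1-\theta$. For $n=0$ the kernel of $1-\theta$ consists of the morphisms of Cartier modules. Now \eqref{heart} follows from Lemma~\ref{pairs}(a).

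By \eqref{heart} and essential surjectivity, the essential images of $D^{\le0}$ and $D^{\ge0}$ form a bounded $t$-structure on $D^b_{\un}(\CO_F)$, and $G$ identifies its heart with $\QCrysC(X)$. For every bounded complex $C$, the stupid truncations give a triangle
\[
 G(\sigma_{\ge1}C)\to G(C)\to G(\sigma_{\le0}C).
\]
Hence Lemma~\ref{criterion} applies.
\end{proof}

\section{The Riemann--Hilbert correspondence}\label{sec:RH}

Throughout this section $X$ is CM-excellent and has a dimension function $\delta$. We treat the abelian categories first, then their derived categories, and finally return to quasi-crystals.

\subsection{Cartier crystals and perverse sheaves}

\begin{theorem}\label{abelian}
The perverse $t$-structure restricts to a bounded $t$-structure on $D^b_c(X)$, and $\Phi\colon D^b_{\coh}(\CO_F)\to D^b_c(X)$ is perverse $t$-exact. The solution functor induces an equivalence
\[
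 \Sol_\kappa\colon\CrysC(X)\isoto\Perv_c(X)^{\op}.
\]
\end{theorem}
\begin{proof}
For $M\in D^b_{\qc}(\CO_F)$ we have $H^i_x(M_{\et})=H^i_x(M)\otimes\CO_{X,x}^{\mathrm{sh}}$. The triangle $\Phi(M)\to M_{\et}\to M_{\et}$ therefore shows that $\Phi$ preserves $\pD^{\ge0}$. If $M$ has coherent cohomology, then $\CH^i\Phi(M)$ is a subsheaf of $\CH^i(M)_{\et}$ by Theorem~\ref{BL}(a). So on $D^b_{\coh}(\CO_F)$ the functor $\Phi$ also preserves $\pD^{\le0}$, and it takes truncation triangles to truncation triangles. The first assertion now follows from Proposition~\ref{coherent} and Lemma~\ref{models}.

The exact functor $\Phi\colon\CC(X)\to\Perv_c(X)$ is essentially surjective, because $\Phi(P)\cong\Phi(\pH^0P)$ whenever $\Phi(P)$ is perverse. By Theorem~\ref{BL}(a) it kills exactly the nilpotent objects. Hence the induced functor on the quotient is faithful. Let $M,M'\in\CC(X)$, and let $\alpha\colon\Phi(M)\to\Phi(M')$ be a morphism. It comes from a morphism $\Pi M\to\Pi M'$. Lemma~\ref{lifting}(b) gives $s\colon L\to M$ and $g\colon L\to M'$ such that $\Phi(s)$ is an isomorphism and $\alpha\circ\Phi(s)=\Phi(g)$. Then $\pH^0(s)$ has nilpotent kernel and cokernel, and $\alpha$ is the image of $\pH^0(g)\circ\pH^0(s)^{-1}$. So the functor is full.
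\end{proof}

\subsection{The derived equivalence}

What remains is an analogue of Beilinson's theorem \cite{Be} for $\Perv_c(X)$. It rests on the following exactness property, which for $F$-finite schemes is in \cite{BBLSZ,Ba1}.

\begin{lemma}\label{affine}
If $j\colon U\to X$ is an affine open immersion, then $j_!$ maps $\Perv_c(U)$ to $\Perv_c(X)$.
\end{lemma}
\begin{proof}
We may assume that $X=\Spec R$, so that $U$ is affine. Let $\fa=(f_1,\dots,f_r)$ define its complement. Consider the perfect ring $S=\Pi R$ and its ideal $A=\Pi\fa$, which is generated by the $p$-power roots of the $f_i$. We first show that $A$ is flat over $S$.

Since $S$ is reduced, $A$ injects into $\Pi\,\Gamma(U,\CO_U)$. As $U$ is affine, we can write $1=\sum f_ig_i$ with $g_i\in\Gamma(U,\CO_U)$. Choose $n$ such that all $f_l^ng_i$ come from $R$. Let $\sum a_kb_k=0$ with $a_k\in S$ and $b_k\in A$. For a large power $q$ of $p$, all $b_k$ lie in $\sum_lf_l^{n/q}A$. Hence $c_{ki}=b_kg_i^{1/q}$ lies in $A$. We have $b_k=\sum_ic_{ki}f_i^{1/q}$ and $\sum_ka_kc_{ki}=0$. So $A$ is flat by the equational criterion.

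Every object of $\Perv_c(U)$ is of the form $j^*K$ with $K\in\Perv_c(X)$. Write $K=\Phi(P)$ as in Lemma~\ref{models}. By Theorem~\ref{abelian}, $\pH^i(P)$ is nilpotent for $i\ne0$, so $\Pi P\in\pD^{\ge0}$. Give $\fa\otimes_RP$ the Frobenius $a\otimes m\mapsto a^p\otimes\varphi(m)$. Its image lies in $\fa\cdot(\fa\otimes P)$. By Krull's intersection theorem it therefore has no non-zero fixed points on the geometric stalks outside $U$. It follows that $\Phi(\fa\otimes P)\cong j_!j^*K$.

Now $\Pi(\fa\otimes_RP)=A\otimes_S\Pi P$. Computing with \v Cech complexes and using flatness, we get
\[
 H^i_x(A\otimes_S\Pi P)=A\otimes_SH^i_x(\Pi P).
\]
Thus $A\otimes_S\Pi P$ lies in $\pD^{\ge0}$, and so does its image $j_!j^*K$ under $\Phi$. The condition on stalks holds trivially.
\end{proof}

For an open immersion $j\colon U\to X$ and a closed immersion $i\colon Z\to X$, the functors $j^*$ and $i_*$ on Frobenius complexes induce exact functors on crystals. The next theorem is Theorem~B(a).

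\begin{theorem}\label{derived}
The functor $\Sol_\kappa$ extends to an equivalence $D^b(\CrysC(X))\to D^b_c(X)^{\op}$ which maps $D^{\le0}$ onto $\pD^{\ge0}$ and $D^{\ge0}$ onto $\pD^{\le0}$. It commutes with $j^*$ and $i_*$. On the derived categories of crystals these two functors have right adjoints $Rj_*$ and $i^!$, which correspond to $j_!$ and $i^*$.
\end{theorem}
\begin{proof}
By Theorem~\ref{abelian} we have to show that the realization functor $D^b(\Perv_c(X))\to D^b_c(X)$ of \cite[3.1]{BBD} is an equivalence. We check the hypothesis of Lemma~\ref{criterion}. Let $C$ be a bounded complex of constructible sheaves, and let $L$ be the direct sum of its terms. For a locally closed subset $S$, let $L_S$ be the extension by zero of $L|_S$.

We construct a stratification, starting with $Z_0=X$. If the reduced closed subscheme $Z_{k-1}$ is non-empty, let $\eta$ be a point of it at which $\delta$ takes its maximum $m_k$. This is a generic point of $Z_{k-1}$. The perverse cohomology objects of $L[m_k]|_{Z_{k-1}}$ in degrees other than $0$ are constructible, finite in number, and zero at $\eta$. Choose an irreducible affine open neighbourhood $S_k$ of $\eta$ in $Z_{k-1}$ on which they vanish. We also fix a finite affine cover of $Z_{k-1}$ and take $S_k$ inside all members which contain $\eta$. It then misses the other members, so $S_k\to Z_{k-1}$ is an affine morphism. By Lemma~\ref{affine}, $L_{S_k}[m_k]$ is perverse on $X$. Put $Z_k=Z_{k-1}\setminus S_k$.

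The construction stops because $X$ is Noetherian, and $m_1\ge m_2\ge\cdots$. Hence $U_m=\bigcup_{m_k\ge m}S_k$ is open. As $U_{1-a}\subseteq U_{-a}$, the subsheaves
\[
 A^a=(C^a)_{U_{1-a}}\subseteq C^a
\]
form a subcomplex $A$ of $C$. The object $(C^a)_{S_k}[-a]$ is concentrated in perverse degree $a+m_k$. The complex $A$ is a finite iterated extension of those objects with $a+m_k\ge1$, and $C/A$ is one of those with $a+m_k\le0$. So $A\in\pD^{\ge1}$ and $C/A\in\pD^{\le0}$, as required.

The functors $j^*$ and $i_*$ commute with $\Phi$. They are exact on sheaves and perverse $t$-exact, so they also commute with realization \cite[Appendix]{Be}. An anti-equivalence turns their left adjoints $j_!$ and $i^*$ into right adjoints.
\end{proof}

\subsection{Cartier crystals and lfgu complexes}

Together with Theorem~\ref{big} and Theorem~\ref{BL}(b), the following result proves Theorem~A.

\begin{theorem}\label{main}
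Suppose that $X$ has a dualizing complex with dimension function $\delta$.
\begin{enumerate}
\item The functor $G$ restricts to an equivalence $D^b_{\crys}(\QCrysC(X))\to D^b_{\lfgu}(\CO_F)$.
\item The anti-equivalence $\Sol\circ G$ maps $D^{\le0}$ onto $\pD^{\ge0}$ and $D^{\ge0}$ onto $\pD^{\le0}$.
\item Let $j$ be an open immersion, and let $i\colon Z\to X$ be a closed immersion with ideal $\fa$. Give $Z$ the residual complex $\CK[\fa]$, and let $i^!$ be the derived functor of $N\mapsto N[\fa]$. Then $Gj^*\cong j^*G$ and $Gi^!\cong Li^*G$. Under $\Sol\circ G$, the functor $j^*$ and its right adjoint $Rj_*$ correspond to $j^*$ and $j_!$. The functor $i^!$ and its left adjoint $i_*$ correspond to $i^*$ and $i_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
By construction $G$ commutes with restriction to open subsets. For (a) we must show that $C\in D^b(\QCrysC(X))$ has cohomology in $\CrysC(X)$ if and only if $G(C)\in D^b_{\lfgu}(\CO_F)$. By Lemma~\ref{local} this is a local question, and so is (b). Let $X$ be affine.

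Take $P$ and $\beta$ as in Example~\ref{gen}. By Lemma~\ref{formal}(a), the map $\beta\otimes\kappa_X$ makes $P^*=P^\vee\otimes\CK$ a complex of Cartier modules. It has injective terms and coherent cohomology, and $uP^*\cong\Gen(P^\vee)\otimes\CK$. The natural quasi-isomorphisms $\Gen(P^\vee)\to G(uP^*)$ and $P\to P^{**}$ commute with Frobenius, by the defining formulas. With Proposition~\ref{dictionary} and Theorem~\ref{abelian} we obtain
\begin{equation}\label{compare}
 G(uP^*)\cong\Gen(P^\vee),\quad\Sol G(uP^*)\cong\Phi(P),\quad\Sol_\kappa\CH^n(P^*)\cong\pH^{-n}\Phi(P).
\end{equation}

Suppose that $G(C)$ is lfgu. Then $G(C)\cong\Gen(P^\vee)$ for some $P$, and so $C\cong uP^*$ by Theorem~\ref{big}. Thus the cohomology objects $u\CH^n(P^*)$ of $C$ are crystals. By \eqref{compare}, the $n$-th one vanishes if and only if $\pH^{-n}\Sol G(C)$ does.

Conversely, let $N$ be a coherent Cartier module. By Lemma~\ref{models} there is a $P$ with $\Phi(P)\cong\Sol_\kappa(N)$. By \eqref{compare} and Theorem~\ref{abelian}, $\CH^n(P^*)$ is nilpotent for $n\ne0$, and $\CH^0(P^*)\cong N$ as crystals. So $uN\cong uP^*$, and $G(uN)$ is lfgu. As $D^b_{\lfgu}(\CO_F)$ is triangulated, this proves (a) and (b).

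For (c), let $X$ be arbitrary again. Lemma~\ref{formal}(b) shows that $N\mapsto(\Fs N)[\fa]$ is a Frobenius functor on $Z$ for $\CK[\fa]$. It also shows that $I\mapsto I[\fa]$ maps $\CI(X)$ to $\CI(Z)$. By Lemma~\ref{resolution}, applying this termwise gives $i^!$. Since $I$ is injective, restriction of homomorphisms is an isomorphism
\[
 i^*\SHom(\CK,I)\isoto\SHom(\CK[\fa],I[\fa]).
\]
It commutes with Frobenius, so $Li^*G\cong Gi^!$. By \eqref{basechange}, $j^*$ and $i^!$ correspond to $j^*$ and $i^*$ on constructible complexes. The existence and the description of their adjoints follow formally.
\end{proof}

\begin{remark}
If $i\colon X\to Y$ is a closed immersion into a smooth variety, then $Li^*$ identifies $D^b_{\lfgu}(\CO_{F,Y})_X$ with $D^b_{\lfgu}(\CO_{F,X})$, by Theorem~\ref{BL}(b) and \eqref{basechange}. So over a perfect field the three categories in the second display of Theorem~A are those of \cite{Sc}.
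\end{remark}

\section{The range of the correspondence}\label{sec:range}

We now show that CM-excellence cannot be weakened, which proves Theorem~B(b). The last implication below belongs to commutative algebra; see \cite{HM} for closely related statements.

\begin{theorem}\label{converse}
For a scheme $X$ with a dimension function, the following are equivalent.
\begin{enumerate}
\item The scheme $X$ is CM-excellent.
\item The complexes $\Sol_\kappa(N)$ with $N\in\CohC(X)$ generate $D^b_c(X)$ as a triangulated category.
\item There is a Cohen--Macaulay complex with support $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{abelian} shows that (a) implies (b). If (b) holds, the constant sheaf $\FF_p$ is built from finitely many $\Phi(M_k)$ with $M_k\in\CC(X)$. Since $\Phi(M_k)$ vanishes outside the support of $M_k$, the complex $\bigoplus M_k$ has support $X$. This gives (c).

Let $M$ be as in (c). The support of $\CH^n(M)_x$ has dimension at most $-n-\delta(x)$. By Grothendieck vanishing, $H^i_x(M)=0$ for $i>-\delta(x)$, and hence for all $i\ne-\delta(x)$. As $M_x\ne0$, its depth is finite. So $\depth_xM=-\delta(x)$ for every $x$.

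Let $Z$ be an integral closed subscheme with generic point $x$. Lemma~\ref{depth} gives $\depth\CO_{Z,y}=\delta(x)-\delta(y)=\dim\CO_{Z,y}$ on a dense open subset of $Z$, which is therefore Cohen--Macaulay. In \eqref{localduality} the right side is finite, and $W^i=0$ for $i\ne-\delta(x)$. So that formula reads
\[
 -\delta(x)=-\delta(y)+\depth B+\dim\hat R/\fq.
\]
Thus equality holds throughout \eqref{ratliff}, and $X$ is CM-excellent.
\end{proof}

Outside this range the \'etale side itself can fail. Consequently no other definition of crystals gives a correspondence, compatible with the $t$-structures, on all Noetherian schemes with a dimension function.

\begin{example}\label{hochster}
Let $k=\overline{\FF}_p$, and let $A$ be a finitely generated $k$-domain with a non-zero maximal ideal $\mathfrak n$. Hochster \cite[Proposition 1]{Ho} considers the tensor product of infinitely many copies of $A$, localized at the complement of the union of the ideals generated by the copies of $\mathfrak n$. He proves that the result $R$ is a Noetherian domain whose maximal ideals correspond to these copies. Each non-zero element lies in only finitely many of them. The local ring at each of them is $(L\otimes_kA)_{L\otimes\mathfrak n}$ for a field extension $L$ of $k$.

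Take $A=\{f\in k[s,t]: f(0,0)=f(1,0)\}$, and let $\mathfrak n$ be the ideal of the singular point. Then $X=\Spec R$ has the dimension function $\delta(x)=-\dim\CO_{X,x}$, and its closed points are dense. At a closed point $x$ the strict henselization consists of two surfaces which meet only at $x$. So $H^1_x(\FF_p)\ne0$, while $-\delta(x)=2$. Thus $\FF_p$ does not lie in $\pD^{\ge0}$ on any non-empty open subset. The complex ${}^p\tau_{\le-1}\FF_p$ therefore vanishes at the generic point but on no neighbourhood of it. Hence it is not constructible.
\end{example}

\begin{remark}
Theorem~\ref{converse} characterizes the schemes on which there are enough coherent Cartier modules. It does not characterize those on which $D^b_c(X)$ has a perverse $t$-structure. Hochster's construction with $A=k+(s,t)^2\subseteq k[s,t]$ gives a scheme which is Cohen--Macaulay at none of its closed points, and so is not CM-excellent. It is universally homeomorphic to the regular scheme obtained from $k[s,t]$, and hence has the same constructible and perverse sheaves.
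\end{remark}

\end{document}
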